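\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}

\title[Oriented KCMs on trees cooled into the glass phase]{The threshold density of oriented kinetically constrained spin models on trees cooled into the glass phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study oriented kinetically constrained spin models on the rooted $k$-ary tree when they are cooled from the ergodic phase into the non-ergodic one. The basic example is the Aldous--Diaconis model, in which a vertex of the binary tree resamples its spin from the Bernoulli$(p)$ law at rate one, provided both its children are empty. Its critical density is $1/2$. Cancrini, Martinelli, Schonmann and Toninelli conjectured that, started from a subcritical product measure, it fails to reach equilibrium when $p$ is large enough. We prove this for every $p>1/2$, and show that the density converges to exactly $1-1/(4p)$, whatever the subcritical initial density and however slow the cooling. For general $k$ and general facilitation parameter we obtain a variational formula for the limiting density. We also show that the limiting state is critical, and that after a sudden quench the density approaches its limit at a polynomial rate.
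\end{abstract}

\maketitle

\section{Introduction}
A kinetically constrained spin model (KCM) assigns to each vertex of a graph a spin, $1$ (occupied) or $0$ (empty). At rate one each spin attempts to resample itself from the Bernoulli$(p)$ law, and the attempt succeeds only if enough nearby vertices are empty. A spin plays no part in its own constraint, so the product Bernoulli$(p)$ measure $\pi$ is reversible. Raising $p$ corresponds to lowering the temperature. For many constraints there is a critical density $p_c$ above which $\pi$ contains infinite clusters of vertices that block one another forever, and ergodicity is lost. See \cite{RS,HT} for surveys.

A glass is made by preparing a system in the ergodic phase and cooling it across the transition. For mean-field spin glasses the resulting dynamics is predicted never to equilibrate: the energy should approach a \emph{threshold} value, attached to marginally stable states \cite{CK}. For pure spherical models this value has been confirmed in the low temperature limit \cite{Se}. Sellitto, Biroli and Toninelli \cite{SBT} proposed, with numerical support, a similar scenario for KCMs on trees. The mathematical difficulty is that in this regime there is no spectral gap, and the dynamics is not monotone.

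We consider \emph{oriented} KCMs on the rooted $k$-ary tree, where a vertex may be updated when at least $j$ of its children are empty. The case $j=k=2$, for which $p_c=1/2$, is the model of Aldous and Diaconis \cite{AD}. The spectral gap is positive for $p<p_c$ \cite{MT}, and for $j=k$ the relaxation time obeys power laws at criticality \cite{CMRT}. Cancrini, Martinelli, Schonmann and Toninelli \cite{CMST} studied the Aldous--Diaconis model started from a product measure of density $p_0$. Given the positivity of the gap, they proved exponential convergence to $\pi$ when $p_0,p<p_c$. They left open the regime $p_0<p_c\le p$, and conjectured \cite[Section 4]{CMST} that convergence to $\pi$ fails there, at least for large $p$. As evidence they proved such a statement, for large $p$, for an unoriented model. To our knowledge the conjecture has remained open. Recent progress on KCMs out of equilibrium, such as \cite{HFT,Ch,LS}, concerns the ergodic phase.

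Here we prove the conjecture for all $p>p_c$ and all $2\le j\le k$, and we establish the threshold scenario for these models. We compute the limiting density exactly and show that it does not depend on the cooling schedule. We prove that the limiting state is marginally stable, and that after a sudden quench the density relaxes polynomially.

Our starting point is the observation on which Chleboun and Martinelli \cite{CM} built their mixing time bound on $\mathbb Z^d$. In an oriented model, given the history of the lower layers, the spins of the next layer are independent, and each is in equilibrium once it has been updated. They bound the probability of not being updated by means of the spectral gap, and then proceed layer by layer. We keep that probability as an unknown, and find that on a tree the layer by layer recursion determines it. The recursion perturbs the classical one for bootstrap percolation \cite{CLR}. The splitting of the persistence probability in Section \ref{sec:rate} is inspired by the non-rigorous equilibrium analysis of Perrupato and Rizzo \cite{PR}. A similar self-organized criticality occurs in Aldous's frozen percolation \cite{Al}. The proofs below do not rely on results from these papers.

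\section{Models and Results}
\subsection{Setting and notation}
Let $\bbT$ be the infinite rooted tree in which every vertex has $k$ children, and let $o$ be its root. The depth of a vertex is its distance from $o$. Configurations are elements $\eta\in\{0,1\}^\bbT$.

\begin{definition}[constraints]
Fix $2\le j\le k$ and put $h=k-j+1$. The constraint at $x$ is satisfied if at least $j$ children of $x$ are empty, that is, if fewer than $h$ are occupied.
\end{definition}

\begin{definition}[supports]
An \emph{$n$-support} of $x$ is a set consisting of $x$, $h$ children of $x$, $h$ children of each of these, and so on for $n$ generations. The vertex $x$ is \emph{$n$-supported} in $\eta$ if it has an $n$-support all of whose vertices are occupied.
\end{definition}

For $v\in[0,1]$ let $g(v)=\bbP(\mathrm{Bin}(k,v)\ge h)$, so that
\begin{equation}\label{eq:gprime}
g'(v)=k\binom{k-1}{h-1}v^{h-1}(1-v)^{k-h}.
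\end{equation}
Under the product Bernoulli$(p)$ measure $\pi$, the probability $b_n$ that $o$ is $n$-supported satisfies $b_{n+1}=pg(b_n)$, with $b_{-1}=1$. It therefore decreases to the largest solution of $v=pg(v)$. The critical density is
\[
p_c=\inf_{0<v\le1}v/g(v)\in(0,1).
\]

\subsection{Cooled KCMs and main results}
Fix $p\in(0,1)$ and let $q=1-p$.

\begin{definition}[schedule]
A \emph{schedule} is a measurable map $t\mapsto p_t\in[0,p]$, $t\ge0$, such that $p_t\to p$ as $t\to\infty$. It is a \emph{sudden quench} if $p_t=p$ for all $t>0$.
\end{definition}

Give each vertex a rate one Poisson clock. Attach a uniform variable on $[0,1]$, called a \emph{coin}, to each vertex at time $0$ and to each ring of each clock. All these objects are independent. At time $0$ a vertex is occupied if its coin is at most $p_0$. A ring at $x$ at time $t$ is \emph{legal} if the constraint at $x$ is satisfied at that time. In that case $\eta_x(t)$ is set to $1$ if the coin is at most $p_t$, and to $0$ otherwise. Spins change at no other times. A sudden quench is thus the usual KCM with parameter $p$, started from the product measure of density $p_0$.

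Say that $x$ \emph{heads an $n$-chain before $t$} if there are vertices $x=x_1,\dots,x_n$, each a child of the previous one, whose clocks ring at times in $(0,t]$ forming a monotone sequence. A union bound gives
\begin{equation}\label{eq:chain}
\bbP(x\text{ heads an $n$-chain before }t)\le (kt)^n/n!.
\end{equation}
In particular $\eta_x(t)$ almost surely depends on finitely many rings, so the process is well defined. The trajectory at $x$ depends only on the clocks and coins in the subtree of $x$. Disjoint subtrees therefore evolve independently, each with the law of the whole process.

Let $\sigma_x(t)$ be the time of the last legal ring at $x$ in $(0,t]$, or $0$ if there is none. Let $\cG_x$ be generated by all the clocks and by the coins of all vertices other than $x$. The legal rings at $x$ are $\cG_x$-measurable. So is the trajectory of any vertex which is neither $x$ nor an ancestor of $x$. Hence, as in \cite{CM}, the values drawn by $x$ at time $0$ and at its legal rings are independent given $\cG_x$, and
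\begin{equation}\label{eq:key}
\bbP(\eta_x(t)=1\mid\cG_x)=p_{\sigma_x(t)}.
\end{equation}

\begin{definition}[density and fixation]
The density at time $t$ is $\rho(t)=\bbP(\eta_o(t)=1)$. A vertex \emph{fixates} if it has finitely many legal rings. We write $\phi$ for the probability that $o$ fixates with final value $1$.
\end{definition}

Let $\phi_0$ be the largest solution in $[0,1]$ of $v=p_0g(v)$, so that $\phi_0=0$ when $p_0<p_c$. Put
\[
\Delta=\max_{\phi_0\le v\le1}\big(pg(v)-v\big),\qquad \rho_\infty=p-\Delta.
\]

\begin{theorem}\label{th:main}
For every schedule,
\[
\rho(t)\le\rho_\infty\quad\text{for all }t\ge0,\qquad\text{and}\qquad\lim_{t\to\infty}\rho(t)=\rho_\infty.
\]
The maximum defining $\Delta$ is attained at $v=\phi$. If $p_0<p_c$, the law of $\eta(t)$ converges weakly to $\pi$ if and only if $p\le p_c$.
\end{theorem}

Let $\zeta$ be the configuration in which the fixating vertices carry their final values, and the other vertices carry new independent Bernoulli$(p)$ spins.

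\begin{theorem}\label{th:state}
Let $p_0<p_c<p$. For every schedule, $\eta(t)$ converges in law to $\zeta$. Moreover $\phi$ is the largest solution in $[0,1]$ of $pg'(\phi)=1$, and
\begin{equation}\label{eq:critical}
\bbP(o\text{ is $n$-supported in }\zeta)-\phi\sim\frac{2}{p\,|g''(\phi)|\,n}\qquad(n\to\infty).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:rate}
For a sudden quench with $p_0<p_c<p$ there are $c,C,\beta>0$ such that
\[
c\,t^{-2}\le\rho_\infty-\rho(t)\le C\,t^{-\beta}\qquad\text{for all }t\ge1.
\]
\end{theorem}

\begin{remark}
For the Aldous--Diaconis model $g(v)=2v-v^2$. If $p_0<1/2<p$ we get
\[
\rho_\infty=1-\frac1{4p}<p,\qquad \phi=1-\frac1{2p},
\]
which proves the conjecture of \cite{CMST} with the local function $\eta_o$. After a sudden quench, \eqref{eq:key} shows that the root has no legal ring at all with probability $\Delta/(p-p_0)=(2p-1)^2/(4p(p-p_0))$. This happens although all occupied clusters are finite at every finite time.
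\end{remark}

\begin{remark}
Under $\pi$ the sequence $b_n$ converges exponentially fast unless $p=p_c$. Thus \eqref{eq:critical} says that the dynamics tunes itself to a critical state for every $p>p_c$. We do not identify the exact exponent in Theorem \ref{th:rate}. Our arguments do not decide what happens on $\mathbb Z^d$.
\end{remark}

\section{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of the upper bound]
Let $b_n(t)$ be the probability that $o$ is $n$-supported in $\eta(t)$, and set $b_{-1}(t)=1$. By \eqref{eq:key},
\begin{equation}\label{eq:deficit}
p-\rho(t)=\bbE\big[p-p_{\sigma_o(t)}\big].
\end{equation}
The event that at least $h$ children of $o$ are $n$-supported at time $t$ belongs to $\cG_o$ and has probability $g(b_n(t))$. We integrate \eqref{eq:key} over this event and use $p-p_{\sigma_o(t)}\ge0$. This gives
\begin{equation}\label{eq:rec}
b_{n+1}(t)\ge pg(b_n(t))-(p-\rho(t)),\qquad n\ge-1.
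\end{equation}

Next we show that supports cannot grow quickly. Suppose that $x$ is $n$-supported at time $t$ and had a legal ring at a time $s\le t$. One of the $h$ children in its support was empty at time $s$, so that child has a legal ring in $(s,t]$. Repeating the argument shows that $x$ heads an $n$-chain before $t$.

Now suppose that $o$ is $(n+m)$-supported at time $t$, and that no vertex of depth at most $m$ heads an $n$-chain before $t$. Then the vertices of the support up to depth $m$ have had no legal ring, so $o$ was $m$-supported at time $0$. By \eqref{eq:chain},
\begin{equation}\label{eq:speed}
b_{n+m}(t)\le b_m(0)+k^{m+1}(kt)^n/n!.
\end{equation}
Letting $n\to\infty$ and then $m\to\infty$ gives $\lim_n b_n(t)\le\phi_0$.

If $p-\rho(t)<\Delta$, then by continuity $p-\rho(t)<pg(v)-v$ for some $v\in(\phi_0,1]$. Induction in \eqref{eq:rec} gives $b_n(t)\ge v$ for all $n$, a contradiction. Hence $\rho(t)\le\rho_\infty$.
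\end{proof}

For the convergence we must show that a vertex can fixate only if $h$ of its children fixate at $1$. Time intervals will be of the form $J=(s,t]$ or $J=(s,\infty)$. We say that $x$ is
\begin{itemize}
\item \emph{quiet} on $J$ if it has no legal ring in $J$;
\item \emph{frozen} on $J$ if it is quiet and occupied on $J$;
\item \emph{blocked} on $J$ if at least $h$ of its children are frozen on $J$.
\end{itemize}
Each property passes to subintervals, and a blocked vertex is quiet. Let $\cK_x$ be generated by the clocks of the children of $x$, together with the clocks and coins of all deeper descendants of $x$. It determines the legal rings of the children.

\begin{lemma}[A quiet vertex is mostly blocked]\label{lem:ring}
There is $C_0=C_0(k,p)$ with the following property. Let $t_0<\dots<t_M$ have gaps at least $1$, and let $N$ be the number of intervals $J_i=(t_{i-1},t_i]$ on which $x$ is not blocked. Then
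\[
\bbE\big[N\,\mathbf 1\{x\text{ is quiet on }(t_0,t_M]\}\mid\cK_x\big]\le C_0.
\]
\end{lemma}

\begin{proof}
Work conditionally on $\cK_x$. Let $U_i$ be the event that $x$ is not blocked on $J_i$, and $Q_i$ the event that $x$ is quiet on $(t_0,t_i]$. Both $U_i$ and $Q_{i-1}$ are determined by the clock of $x$ and the coins of its children up to time $t_{i-1}$. Condition on these as well, and suppose that $U_i$ holds and $i<M$.

With probability at least $1-e^{-1}$ the clock of $x$ rings in $J_{i+1}$. Let $r$ be the first such ring. Given $r$, with probability at least $q^k$ every child having a legal ring in $(t_{i-1},r]$ is empty at time $r$. In that case the children occupied at time $r$ are frozen on $J_i$. There are fewer than $h$ of them, so the ring is legal. With $c_0=(1-e^{-1})q^k$ we obtain
\[
c_0\,\bbP(Q_{i-1}\cap U_i\mid\cK_x)\le\bbP(Q_{i-1}\setminus Q_{i+1}\mid\cK_x).
\]
The right-hand sides sum to at most $2$, so $C_0=1+2/c_0$ works.
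\end{proof}

\begin{proof}[Proof of the convergence]
If at least $h$ children of $o$ fixate at $1$, then $o$ fixates. For the converse, choose $0=t_0<t_1<\cdots$ inductively, with gaps at least $1$, so that
\[
\bbP\big(o\text{ is frozen on }(t_{i-1},t_i]\text{ but not on }(t_{i-1},\infty)\big)\le2^{-i}.
\]
By Borel--Cantelli, a vertex that does not fixate at $1$ is almost surely frozen on only finitely many of these intervals. So if fewer than $h$ children fixate at $1$, then $o$ is blocked on only finitely many of them. On the other hand, Lemma \ref{lem:ring} with $M\to\infty$ shows that, almost surely, a vertex quiet on some $(t_i,\infty)$ is blocked on all but finitely many of them. Therefore, up to a null set,
\begin{equation}\label{eq:fix}
F:=\{o\text{ fixates}\}=\{\text{at least $h$ children of $o$ fixate at }1\},
\end{equation}
and $\bbP(F)=g(\phi)$.

On $F$ the time $\sigma_o(t)$ is eventually equal to some $\sigma<\infty$, and conditioning on $\cG_o$ gives $\phi=\bbE[p_\sigma;F]$. Off $F$ we have $p_{\sigma_o(t)}\to p$. Dominated convergence in \eqref{eq:deficit} yields
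\[
\lim_{t\to\infty}(p-\rho(t))=\bbE[p-p_\sigma;F]=pg(\phi)-\phi.
\]
By the upper bound this limit is at least $\Delta$. To see that it is at most $\Delta$ we check that $\phi\ge\phi_0$. If $o$ is $n$-supported at time $0$ and has a legal ring before $t$, then a child in its support has an earlier legal ring, and so on. Thus $o$ heads an $n$-chain before $t$. By \eqref{eq:chain}, a root that is initially $n$-supported for all $n$ almost surely has no legal ring, and so $\phi\ge\phi_0$.

Finally let $p_0<p_c$. Then $\Delta>0$ exactly when $p>p_c$, and in that case $\rho(t)\le p-\Delta$ excludes convergence to $\pi$. If $p\le p_c$, take a finite nonempty $A\subset\bbT$ and a vertex $x\in A$ of minimal depth. Conditioning on $\cG_x$ gives
\[
\Big|\bbE\prod_{y\in A}(\eta_y(t)-p)\Big|\le p-\rho(t)\to0,
\]
which proves convergence to $\pi$.
\end{proof}

\section{Proof of Theorem \ref{th:state}}
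From now on $p_0<p_c<p$. Then $\Delta>0$ is the maximum of $pg(v)-v$ over $[0,1]$, and it can be attained only in $(0,1)$. Let $v_*=(h-1)/(k-1)$. By \eqref{eq:gprime}, $g''>0$ on $(0,v_*)$ and $g''<0$ on $(v_*,1)$. So the maximizer is unique, lies in $(v_*,1)$, and is the largest solution of $pg'(v)=1$. By Theorem \ref{th:main} it equals $\phi$. It follows that
\begin{equation}\label{eq:psi}
\psi(v):=\Delta-pg(v)+v\asymp(v-\phi)^2,\qquad v\in[0,1],
\end{equation}
where $\asymp$ denotes two-sided bounds up to positive constants.

\begin{proof}[Proof of the convergence in law]
Fix finite sets $V'\subset V\subset\bbT$. Let $Y$ be the indicator that the vertices of $V\setminus V'$ fixate at prescribed values and that those of $V'$ do not fixate. It suffices to show that $\bbE[Y\prod_{y\in A}(\eta_y(t)-p)]\to0$ for every nonempty $A\subset V'$.

Let $\cF_s$ be generated by the clocks and coins up to time $s$, and let $Y_s=\bbE[Y\mid\cF_s]$. Take $x\in A$ of minimal depth. On $\{\sigma_x(t)>s\}$, formula \eqref{eq:key} remains true when we also condition on $\cF_s$. Hence
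\[
\Big|\bbE\Big[Y\prod_{y\in A}(\eta_y(t)-p)\Big]\Big|
\le\bbE[Y;\sigma_x(t)\le s]+\bbE|Y-Y_s|+\sup_{r>s}(p-p_r).
\]
The first term vanishes as $t\to\infty$, because $x$ does not fixate when $Y=1$. The other two vanish as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:critical}]
Let $\phi+y_n$ be the probability that $o$ is $n$-supported in $\zeta$, with $y_{-1}=1-\phi$. By \eqref{eq:fix}, a vertex that fixates at $1$ is $n$-supported in $\zeta$ for all $n$. The event that $o$ does not fixate but has at least $h$ children that are $n$-supported thus has probability $g(\phi+y_n)-g(\phi)$. Therefore
\[
y_{n+1}=p\big(g(\phi+y_n)-g(\phi)\big)=y_n-\psi(\phi+y_n).
\]
The first expression shows that $y_n>0$, and the second that $y_n\downarrow0$. Since $\psi(\phi+y)\sim p|g''(\phi)|y^2/2$ as $y\to0$, we get $1/y_{n+1}-1/y_n\to p|g''(\phi)|/2$.
\end{proof}

\section{Proof of Theorem \ref{th:rate}}\label{sec:rate}
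Write $\e(t)=\rho_\infty-\rho(t)\in[0,1]$. Constants $c,C>0$ may depend on $j,k,p_0,p$ and may change from line to line.

\begin{proof}[Proof of the lower bound]
Fix $m$ with $b_m(0)\le\phi/4$. By \eqref{eq:speed}, for $t\ge1$ there is $n\le Ct$ with $b_n(t)\le\phi/2$. Put $d_i=(\phi-b_i(t))_+$, so that $d_{-1}=0$. By \eqref{eq:rec}, \eqref{eq:psi} and the monotonicity of $g$,
\[
d_{i+1}\le d_i+C'd_i^2+\e(t)
\]
for a constant $C'$. If $4C'(n+1)^2\e(t)\le1$, induction gives $d_i\le2(i+1)\e(t)$ for $i\le n$, and so $\phi/2\le2(n+1)\e(t)$. In either case $\e(t)\ge ct^{-2}$.
\end{proof}

The upper bound rests on an exact identity. For a sudden quench, \eqref{eq:deficit} reads
\[
\Delta+\e(t)=(p-p_0)\,\bbP(\sigma_o(t)=0).
\]
In particular $\e$ is non-increasing. For $J=(s,t]$, let $f(J)$ be the probability that $o$ is quiet on $J$, and $\Phi(J)$ the probability that it is frozen on $J$. The probability that it is quiet but not blocked is
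\[
\chi(J)=f(J)-g(\Phi(J)).
\]
By \eqref{eq:key} we have $\Phi(J)=pf(J)-\Delta-\e(t)$, and therefore $p\chi(J)=\e(t)+\psi(\Phi(J))$. Set $z(J)=f(J)-g(\phi)$. Since $\Phi(J)-\phi=pz(J)-\e(t)$, \eqref{eq:psi} gives
\begin{equation}\label{eq:flux}
\chi(J)\asymp\e(t)+z(J)^2.
\end{equation}

We shall show that being quiet without being blocked essentially requires two disjoint subtrees to be slow. So $\chi$ is at most quadratic in the increments
\[
a_I(J):=f(J)-f(I)=\bbP(o\text{ is quiet on $J$ but not on }I),\qquad J\subset I.
\]
By \eqref{eq:flux}, $z$ must then grow by an amount of order $\sqrt{\e+z^2}$ each time the interval shrinks by a constant factor. This can happen only $O(\log(1/\e))$ times.

For $n\ge1$, call $x$ \emph{$n$-blocked} on $J$ if it has an $n$-support whose vertices other than $x$ are all frozen on $J$. Thus $1$-blocked means blocked, and we let $0$-blocked mean quiet. Since $\Phi((s,\infty))\uparrow\phi>v_*$ as $s\to\infty$, and $p^2g'(\phi)=p<1$, we can fix $t_*\ge1$ and $\theta\in(0,1)$ such that
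\begin{equation}\label{eq:theta}
p^2g'(\Phi(H))\le\theta\qquad\text{for every interval }H\subset(t_*,\infty).
\end{equation}

In the next two lemmas $J_1,J_2\subset(t_*,\infty)$ are bounded intervals, in either order, separated by a nonempty interval $G$. Their \emph{hull} is $H=J_1\cup G\cup J_2$, and we put
\[
\Pi(J_1,J_2)=\bbP(o\text{ is quiet on $J_1$ and on $J_2$, but not on }H).
\]

\begin{lemma}[Contraction over one layer]\label{lem:pair}
For $n\ge1$ let $\Pi_n$ be the probability that $o$ is $n$-blocked on $J_1$ and on $J_2$, but not blocked on $H$. Then
\[
\Pi_n\le\theta^n\,\Pi(J_1,J_2)+\frac{k^2}{1-\theta}\,a_H(J_1)a_H(J_2).
\]
\end{lemma}

\begin{proof}
Put $\Pi_0=\Pi(J_1,J_2)$. Let $S$ be the set of children of $o$ frozen on $H$. Let $S_i$ be the set of children outside $S$ that are frozen and $(n-1)$-blocked on $J_i$. A child in $S_i$ is quiet on $J_i$ but not on $H$. On the event defining $\Pi_n$ we have $|S|<h\le|S|+|S_i|$ for $i=1,2$.

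The probability that there are distinct children $y_1\in S_1$ and $y_2\in S_2$ is at most $k^2a_H(J_1)a_H(J_2)$. Otherwise $S_1=S_2=\{y\}$ and $|S|=h-1$. Then $y$ is $(n-1)$-blocked on both intervals and has a legal ring in $G$. This is a $\cG_y$-measurable event of probability at most $\Pi_{n-1}$. On it, the values of $y$ on $J_1$ and $J_2$ come from different coins, so both equal $1$ with conditional probability at most $p^2$. By \eqref{eq:gprime}, exactly $h-1$ of the other children are frozen on $H$ with probability $g'(\Phi(H))/k$. Summing over $y$ and using \eqref{eq:theta} gives
\[
\Pi_n\le\theta\,\Pi_{n-1}+k^2a_H(J_1)a_H(J_2),
\]
and the lemma follows by iteration.
\end{proof}

For a bounded interval $J$, let $J^m$ be chosen uniformly among the $2^m$ equal consecutive pieces of $J$. These choices are independent of the process, and independent for $J_1$ and $J_2$. The average over them is denoted by $\mathbf E$.

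\begin{lemma}[Decoupling step]\label{lem:step}
There are $n\ge1$, $\alpha\in(0,1/2)$, $C$, and weights $w_m\ge0$ with $\sum_m w_m4^{\alpha m}\le1/4$, such that the following hold with $\ell=|J_2|$.

\noindent{\rm(i)} Let $|J_1|=\ell$, and let $\cA$ be the event that $o$ is quiet on $J_1$ and $J_2$ and not blocked on $G$. Then
\begin{equation}\label{eq:step}
\bbP(\cA)\le\sum_m w_m\,\mathbf E\big[\Pi(J_1^m,J_2^m)+C\,a_H(J_1^m)\,a_H(J_2^m)\big]+C\ell^{-2\alpha}.
\end{equation}

\noindent{\rm(ii)} Let $\cA$ be the event that $o$ is $n$-blocked on $J_1$, quiet on $J_2$, and not blocked on $J_1\cup G$. Then \eqref{eq:step} holds with $J_1$ in place of $J_1^m$.
\end{lemma}

\begin{proof}
Choose $n$ with $\theta^n\le1/16$. Let $\cH$ be generated by the clocks at depth $n$, together with all clocks and coins at greater depth. We first claim that, if $2^{ni}\le|J|$,
\begin{equation}\label{eq:layers}
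\bbP\big(o\text{ is quiet on $J$ but not $n$-blocked on }J^{ni}\mid\cH\big)\le C_0k^n2^{-i}.
\end{equation}
Generate $J=J^0\supset J^i\supset\dots\supset J^{ni}$ by successive uniform choices. On the event in \eqref{eq:layers}, some vertex $x$ of depth $d<n$ is quiet on $J^{di}$ but not blocked on $J^{(d+1)i}$. There are fewer than $k^n$ candidates for $x$. For each of them, the variables generating $\cH$ are either $\cK_x$-measurable or lie outside the subtree of $x$. So Lemma \ref{lem:ring} bounds the conditional probability by $C_02^{-i}$, which proves the claim.

We treat (i) and (ii) together, reading $J_1^m$ as $J_1$ in case (ii). Let $\delta_i=2C_0k^n2^{-i}$ and $i_1=\lfloor n^{-1}\log_2\ell\rfloor$, and let $H_i$ be the hull of $J_1^{ni}$ and $J_2^{ni}$. Let $\cS_i$ be the event that $o$ is $n$-blocked on both these intervals but not blocked on $H_i$. On $\cA$ the root is never blocked on $H_i$. Hence \eqref{eq:layers} gives
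\begin{equation}\label{eq:AS}
\bbP(\cA\setminus\cS_i\mid\cH)\le\delta_i,\qquad 0\le i\le i_1.
\end{equation}

Let $\cB_i$ be the event that, for each of $J_1^{ni}$ and $J_2^{ni}$, some vertex of depth $n$ is quiet on it but not on $H_i$. Then $\cS_i\subset\cB_i$. Indeed, suppose that all depth $n$ vertices of one of the two supports are quiet on $H_i$. They are then frozen on $H_i$, and going up the support one layer at a time we find that $o$ is blocked on $H_i$.

Put $\xi_i=\bbP(\cB_i\mid\cH)$. The two vertices in the definition of $\cB_i$ either coincide or have disjoint subtrees. Markov's inequality therefore gives
\[
\bbP(\xi_i\ge\tfrac12)\le2k^{2n}R_i,\qquad
R_i:=\mathbf E\big[\Pi(J_1^{ni},J_2^{ni})+a_H(J_1^{ni})a_H(J_2^{ni})\big].
\]
Given $\cH$, the event $\cB_i$ depends only on the choice of subintervals, while $\cA$ does not depend on that choice. So \eqref{eq:AS} yields $\bbP(\cA\mid\cH)(1-\xi_i)\le\delta_i$. In particular $\bbP(\cA\mid\cH)\le2\delta_i$ on $\{\xi_i<1/2\}$.

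Choose $i_0$ with $8k^{2n}\sum_{i\ge i_0}\delta_i\le1/16$. If $i_1<i_0$ then $\ell$ is bounded, and \eqref{eq:step} is trivial for large $C$. Otherwise we split according to the first $i\in[i_0,i_1]$, if any, with $\xi_i\ge1/2$:
\begin{align*}
\bbP(\cA)&\le\bbP(\cS_{i_0})+\delta_{i_0}\bbP(\xi_{i_0}\ge\tfrac12)
+\sum_{i_0<i\le i_1}2\delta_{i-1}\bbP(\xi_i\ge\tfrac12)+2\delta_{i_1}\\
&\le\bbP(\cS_{i_0})+8k^{2n}\sum_{i\ge i_0}\delta_iR_i+C\ell^{-1/n}.
\end{align*}
We bound $\bbP(\cS_{i_0})$ by Lemma \ref{lem:pair}. This gives \eqref{eq:step} for any $\alpha<1/(2n)$, with $w_{ni}=\theta^n\mathbf 1\{i=i_0\}+8k^{2n}\delta_i$ for $i\ge i_0$ and all other weights zero. The weights decay exponentially and sum to at most $1/8$. Hence $\sum_mw_m4^{\alpha m}\le1/4$ for small enough $\alpha$.
\end{proof}

\begin{lemma}[Quadratic bound]\label{lem:quad}
For every $\delta>0$ there is $C_\delta$ with the following property. Let $I\subset(t_*,\infty)$ have length $L\ge1$, and suppose that
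\begin{equation}\label{eq:flat}
a_I(J)\le\lambda\,(L/|J|)^\alpha\qquad\text{for all intervals }J\subset I.
\end{equation}
Let $\chi_-$ and $\chi_+$ be the infimum and supremum of $\chi(J)$ over $J\subset I$ with $|J|\ge L/5$. Then
\[
\chi_-\le\delta\chi_++C_\delta(\lambda^2+L^{-\alpha}).
\]
\end{lemma}

\begin{proof}
In this proof we measure time from the midpoint of $I$, so that $I=(-L/2,L/2]$. Note that $a_H\le a_I$ whenever $H\subset I$. We treat separately the case in which blocking fails well inside an interval, and the case in which it fails only near an end.

\smallskip\noindent\emph{Step 1: failure in the bulk.}
Let $\Gamma(\ell)$ be the supremum of the probability in Lemma \ref{lem:step}(i) over pairs $J_1,J_2\subset I$ of length $\ell$. For such pairs $\Pi(J_1,J_2)\le\Gamma(\ell)$. So \eqref{eq:step} and \eqref{eq:flat} give
\[
\Gamma(\ell)\le\sum_mw_m\Gamma(2^{-m}\ell)+C(\lambda^2L^{2\alpha}+1)\ell^{-2\alpha}.
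\]
The finite number $\Gamma_*=\sup_\ell\ell^{2\alpha}\Gamma(\ell)$ thus satisfies $\Gamma_*\le\Gamma_*/4+C(\lambda^2L^{2\alpha}+1)$. Hence
\begin{equation}\label{eq:bulk}
\Gamma(\ell)\le C(\lambda^2+L^{-2\alpha})(L/\ell)^{2\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 2: failure near an end.}
Fix a large number $B$. Let $\kappa_0=2$ and $\kappa_{i+1}=(1+B2^{-i})\kappa_i$. This sequence has a finite limit $\kappa_\infty$, and we put $u=1/(10\kappa_\infty)$. Let $T_d$ be the supremum of the $r>0$ such that $o$ is $d$-blocked on $(0,r]$, with $\sup\emptyset=0$. Thus $T_0\ge T_1\ge T_n$. Integrals in $t$ run over $[3L/10,L/2]$. We claim that
\begin{equation}\label{eq:end}
\frac1L\int\bbP(t-uL<T_1\le t<T_0)\,dt\le\frac{8k^n}{B}\chi_++C_B(\lambda^2+L^{-\alpha}).
\end{equation}

The case $t-T_1<2\sqrt L$ contributes at most $2L^{-1/2}$. In the remaining case $X\le t-T_1<2X$ for a power of two $X\in[\sqrt L,uL]$. Fix such an $X$. For an interval $W\subset(-X,0]$, let $\cE_i(t,W)$ be the event that $o$ is quiet on $t+W$ and that at least one of $T_0,T_1$ lies in $(t-\kappa_iX,\,t+\inf W]$. Put
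\[
\gamma_i(\ell)=\sup_{|W|=\ell}\frac1L\int\bbP(\cE_i(t,W))\,dt.
\]
The contribution of $X$ to \eqref{eq:end} is at most $\gamma_0(X)$.

Take $J_1=(0,t-\kappa_{i+1}X]$ and $J_2=t+W$, and note that $|J_1|\ge L/5$. On $\cE_i(t,W)$, almost surely either $T_n\le t-\kappa_{i+1}X$ or the event of Lemma \ref{lem:step}(ii) occurs. The first possibility contributes at most
\[
r_i(X)=\frac1L\int\bbP\big(\{T_0,T_1\}\cap(t-\kappa_iX,t]\ne\emptyset,\ T_n\le t-\kappa_{i+1}X\big)\,dt.
\]
For the second we use Lemma \ref{lem:step}(ii), in which $\Pi(J_1,J_2^m)\le\bbP(\cE_{i+1}(t,W^m))$. Moreover, since $f((0,r])$ decreases in $r$, \eqref{eq:flat} gives
\[
\int a_H(J_1)\,dt\le\int\big[f((0,t-\kappa_{i+1}X])-f((0,t])\big]dt
\le\kappa_\infty X\,a_I((0,L/5])\le C_BX\lambda.
\]
Applying \eqref{eq:flat} also to $a_H(J_2^m)$, we arrive at
\[
\gamma_i(\ell)\le\sum_mw_m\gamma_{i+1}(2^{-m}\ell)
+C_B\lambda^2\,\frac XL\Big(\frac L\ell\Big)^{\alpha}+C\ell^{-2\alpha}+r_i(X).
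\]
Since $\gamma_i\le1$ and $\sum_mw_m4^{\alpha m}\le1/4$, iteration gives
\[
\gamma_0(X)\le C_B\lambda^2(X/L)^{1-\alpha}+CX^{-2\alpha}+\sum_{i\ge0}4^{-i}r_i(X).
\]
Summed over $X$, the first two terms are at most $C_B(\lambda^2+L^{-\alpha})$.

For the last term, let $Z$ be the length of $(T_n,T_0)\cap[L/5,L/2]$. The event in $r_i(X)$ forces
\[
Z\ge(\kappa_{i+1}-\kappa_i)X=B2^{-i}\kappa_iX.
\]
For a given trajectory, it holds for a set of $t$ of measure at most $2\kappa_iX$. Summing over the powers of two with $\kappa_iX\le2^iZ/B$ gives
\[
\sum_Xr_i(X)\le\frac{4\cdot2^i}{BL}\,\bbE Z.
\]
If $T_n<r<T_0$, then some vertex of depth less than $n$ is quiet but not blocked on $(0,r]$. Hence $\bbE Z\le Lk^n\chi_+$, and \eqref{eq:end} follows.

Lemma \ref{lem:step} allows $J_1$ and $J_2$ in either order. The same argument therefore proves \eqref{eq:end} when the times $T_d$ are defined from the intervals $(-r,0]$.

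\smallskip\noindent\emph{Step 3: conclusion.}
Suppose that $o$ is quiet but not blocked on $(-t,t]$. This has probability at least $\chi_-$, and one of the following occurs.
\begin{itemize}
\item The root is not blocked on $(-t+uL,t-uL]$. This has probability at most $\Gamma(uL)$.
\item The root is blocked on both $(-t,0]$ and $(0,t]$. Then on each half some child is frozen that is not quiet on $(-t,t]$. These two children are distinct, so by \eqref{eq:flat} the probability is at most $C\lambda^2$.
\item The root is blocked on $(-t+uL,t-uL]$ but not on one of the two halves. Up to a null set, this implies the event in \eqref{eq:end} or its mirror image.
\end{itemize}
Integrating over $t$ and using \eqref{eq:bulk} and \eqref{eq:end}, we get
\[
\chi_-\le80k^nB^{-1}\chi_++C_B(\lambda^2+L^{-\alpha}).
\]
It remains to take $B=80k^n/\delta$.
\end{proof}

\begin{proof}[Proof of the upper bound]
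Let $t\ge2t_*$ and write $\e=\e(t)$, which is positive by the lower bound. Suppose first that $\e(t/2)\le2\e$. By \eqref{eq:flux},
\[
\chi(J)\asymp\omega(J)^2\quad\text{for all }J\subset(t/2,t],\qquad\text{where }\omega(J):=\sqrt{\e+z(J)^2}.
\]
We claim that there are constants $c_1\in(0,1/10]$ and $C_1\ge1$ such that every $I\subset(t/2,t]$ with $|I|\ge C_1\e^{-1/\alpha}$ has a subinterval $J$ with
\begin{equation}\label{eq:grow}
z(J)-z(I)>c_1\,\omega(I)\,(|I|/|J|)^\alpha.
\end{equation}
If there is no such $J$, then \eqref{eq:flat} holds with $\lambda=c_1\omega(I)$. For $|J|\ge|I|/5$ this gives $|\omega(J)-\omega(I)|\le\omega(I)/2$. Lemma \ref{lem:quad} then yields
\[
c\,\omega(I)^2\le\big(C\delta+C_\delta(c_1^2+C_1^{-\alpha})\big)\,\omega(I)^2.
\]
This is false if we choose first $\delta$ small, and then $c_1$ small and $C_1$ large. The claim follows.

Starting from $I_0=(t/2,t]$, use \eqref{eq:grow} to choose $I_0\supset I_1\supset\cdots$, stopping when the length falls below $C_1\e^{-1/\alpha}$. Let $\Lambda(z)=\int_0^z(\e+y^2)^{-1/2}dy$. The function $y\mapsto\sqrt{\e+y^2}$ is $1$-Lipschitz, so
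\[
\Lambda(z(I_{i+1}))-\Lambda(z(I_i))
\ge\log\Big(1+c_1\frac{|I_i|^\alpha}{|I_{i+1}|^\alpha}\Big)
\ge c_2\Big(1+\log\frac{|I_i|}{|I_{i+1}|}\Big)
\]
for a constant $c_2>0$. On the other hand $|z|\le1$ and $\Lambda(1)-\Lambda(-1)\le\log(9/\e)$. Hence the sequence stops at some $I_N$, and
\[
t/2=|I_0|\le(9/\e)^{1/c_2}|I_N|\le C\e^{-1/c_2-1/\alpha}.
\]
That is, $\e(t)\le Ct^{-\beta}$ with $\beta=(1/c_2+1/\alpha)^{-1}<1$.

We have shown that $\e(t)\le\max\{Ct^{-\beta},\,\e(t/2)/2\}$ for all $t\ge2t_*$. Since $\beta<1$ and $\e\le1$, induction over dyadic ranges of $t$ gives $\e(t)\le Ct^{-\beta}$ for all $t\ge1$, with a larger constant.
\end{proof}

\end{document}
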